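\documentclass[twoside,a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hreg}{\mathfrak h^*_{\mathrm{reg}}}
\newcommand{\wt}{\widetilde}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\gr}{gr}
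\DeclareMathOperator{\Tor}{Tor}

\title[A short proof of the Harish-Chandra isomorphism]{A short proof of the
Harish-Chandra isomorphism\\ over arbitrary base rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi recently established the strict filtered Harish-Chandra isomorphism
\[
U_R(\fg_R)^{G_R}\ \simeq\ \Sym_R(\fh_R)^{W,\bullet}
\]
for all split connected reductive groups \(G\) and all commutative rings
\(R\). We give a shorter proof, with no parabolic induction and no
computation of invariants in semisimple rank one. These are replaced by one
identity with integer coefficients, obtained by applying a Whittaker
functional to an embedding of Verma modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Main result}

Over a field of characteristic zero, Harish-Chandra's theorem describes the
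center of a reductive enveloping algebra by shifted Weyl group invariants.
Shi \cite{Shi} showed that the description holds over any ring once the
center is replaced by the invariants of the group scheme. We give a simpler
proof of his theorem in its full generality.

Throughout, \(G\) is a split connected reductive group scheme over \(\Z\),
with split maximal torus \(T\), Borel subgroup \(B\supset T\) and Weyl group
\(W\). Its Lie algebra has the triangular decomposition
\(\fg=\fn^-\oplus\fh\oplus\fn\), where \(\fh=\Lie(T)\) and
\(\fb=\fh\oplus\fn=\Lie(B)\). For a commutative unital ring \(R\), the
algebras
\[
U_R=U_R(\fg_R),\qquad S_R=\Sym_R(\fh_R)
\]
carry the PBW and degree filtrations, both written \(F_\bullet\). The
Harish-Chandra projection \(\HC_R:U_R\to S_R\) is the projection along
\(\fn_R^-U_R+U_R\fn_R\). The group \(W\) acts on \(S_R=\cO(\fh_R^*)\) through
the dot action \(w\bullet\lambda=w(\lambda+\rho)-\rho\). Here \(\rho\) is half
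the sum of the positive roots, and the action is defined over \(\Z\) because
\(w\rho-\rho\) lies in the root lattice.

\begin{theorem}[{\cite[Thm.~1.1]{Shi}}]\label{thm:main}
Let \(R\) be any commutative unital ring. Then \(\HC_R\) restricts to an
isomorphism of \(R\)-algebras
\[
U_R^{G_R}\iso S_R^{W,\bullet},
\]
natural in \(R\), which maps \(F_dU_R\cap U_R^{G_R}\) onto
\(F_dS_R\cap S_R^{W,\bullet}\) for each \(d\ge0\).
\end{theorem}

The paper \cite{Shi} also decides when \(U_R^{G_R}\) is the whole center and
when Chevalley restriction is bijective. We do not discuss those questions.

\subsection{Earlier methods}

Over fields of positive characteristic, the isomorphism goes back to Veldkamp
\cite{Veldkamp} for large primes, and to Kac and Weisfeiler \cite{KW} apart
from an exception in characteristic \(2\). Polo and Tilouine
\cite[\S2.6]{PT} proved injectivity without that exception.

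The only proof over arbitrary rings that we know is Shi's. He attaches an
induced module to each standard parabolic subgroup and compares these modules
by means of incidence varieties. Using chains of flags coming from the Bruhat
decomposition, he shows that \(U_R\) is the intersection of the modules
attached to the minimal parabolics. This reduces the theorem to Levi
subgroups of semisimple rank one, whose invariants he computes over \(R\) for
each type of root datum. A central extension then removes a hypothesis on
the coroots.

Over \(\mathbb C\), the closest result to our approach is that of Khoroshkin,
Nazarov and Vinberg \cite{KNV}. They describe \((U\otimes V)^G\), for a
\(G\)-module \(V\), as the fixed vectors of the Zhelobenko operators, and they
prove this by passing to symbols. The formula for those operators has the
denominators \(i!\,h_\alpha(h_\alpha-1)\cdots(h_\alpha-i+1)\). Related Weyl
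group symmetries are constructed from Verma embeddings in \cite{EV}, with a
pole-free version in \cite{GR}, and from Whittaker reduction in \cite{GK}.
These works are also over \(\mathbb C\).

\subsection{Strategy of proof}

Let \(U=U_\Z\) and \(S=S_\Z\), and let \(q:U\to M=U/U\fn\) be the quotient map
to the universal Verma module. To \(u\in U\) we attach the \(M\)-valued
function
\[
j(u)(g)=q(g^{-1}\cdot u)
\]
on \(G\). If \(u\) is invariant, this is the constant function \(\HC(u)\). So
we need to know which constant functions lie in the image of \(j\).

We describe the image by explicit linear equations over \(\Z\). One equation
expresses \(B\)-equivariance, and there is one more for each simple root
\(\alpha\). The latter comes from the \emph{reflection identity}
(Lemma~\ref{lem:reflection}), which records how an arbitrary element of \(U\)
acts on the singular vector \(e_{-\alpha}^{\lambda(h_\alpha)+1}v_\lambda\) of
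a Verma module. The equation serves two purposes.
\begin{itemize}
\item For a constant function \(P\in S_R\), it says exactly that
\(s_\alpha\bullet P=P\), whatever the ring \(R\).
\item Its leading term says that the symbol of a solution is compatible with
the normalizer of \(T\). Such a symbol descends to a polynomial on \(\fg^*\)
by the usual argument for Chevalley's restriction theorem.
\end{itemize}
When the coroots are primitive, induction on the degree then shows that every
solution comes from \(U_R\) (Theorem~\ref{thm:reconstruction}). No ring of
invariants has to be computed, and \(B\) is the only proper parabolic
subgroup that appears.

Our contribution is the reflection identity in this integral, filtered form,
and its use in place of Shi's parabolic intersection lemma and rank-one
calculations. Its proof is the textbook argument for dot invariance
\cite[\S\S1.4, 1.9]{Humphreys}, combined with a Whittaker functional
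\cite{Kostant}. From \cite{Shi} we keep the map \(j\), the induction on
symbols, the passage from fields to rings by flatness, and the central
extension of Section~\ref{sec:completion}. All of these are proved here, and
no result of \cite{Shi} is assumed.

\subsection{Structure of the paper}

After the preliminaries in Section~\ref{sec:prelim}, we prove the reflection
identity and write down the equations in Section~\ref{sec:reflection}. In
Section~\ref{sec:reconstruction} we solve them for groups with primitive
coroots. Section~\ref{sec:completion} deduces Theorem~\ref{thm:main} for all
groups.

\subsection{Disclosure of AI use}

This paper, including its proofs, was written by an AI system. It has not
been refereed or formally verified.

\section{Preliminaries}\label{sec:prelim}

Objects without a subscript, and tensor products, are over \(\Z\). A subscript
\(R\) denotes base change. For an abelian group \(V\), we view an element of
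\(\cO(G)\otimes V_R\) as a function sending \(g\in G(A)\) to a vector in
\(V_A\), for every commutative \(R\)-algebra \(A\). Formulas involving group
elements are meant for all such points. In particular, \(U_R^{G_R}\) consists
of the elements fixed by every \(G(A)\) under the adjoint action.

\subsection{Root vectors and the dot action}

We use the standard structure theory of split reductive groups
\cite{Conrad}. Let \(\Phi\) be the set of roots and \(\Delta\) the set of
simple roots. We identify \(\fh\) with the cocharacter lattice and write
\(h_\beta\in\fh\) for the coroot of \(\beta\). A coroot is \emph{primitive} if
it is nonzero in \(\fh_k\) for every field \(k\). For \(\alpha\in\Delta\) we
have \(s_\alpha\bullet\lambda=\lambda-(\lambda(h_\alpha)+1)\alpha\), that is,
\begin{equation}\label{eq:dot}
s_\alpha\bullet H=H-\alpha(H)(h_\alpha+1)\qquad(H\in\fh).
\end{equation}

For each positive root \(\beta\), fix a homomorphism \(\mathrm{SL}_2\to G\)
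which restricts to the coroot on the diagonal torus, and to parametrizations
\(x_\beta\), \(x_{-\beta}\) of the root groups on the upper and lower
unitriangular subgroups. The root vectors \(e_{\pm\beta}=dx_{\pm\beta}(1)\)
satisfy \([e_\beta,e_{-\beta}]=h_\beta\), and
\[
n_\beta=x_\beta(-1)\,x_{-\beta}(1)\,x_\beta(-1)
\]
lies in \(N_G(T)\) and represents \(s_\beta\).

The coadjoint action is \((g\xi)(x)=\xi(g^{-1}\cdot x)\). We extend forms on
\(\fh\) by zero on the root spaces, so that \(\fh^*\subset\fg^*\), and we let
\(e_\beta^*\in\fg^*\) be the coefficient of \(e_\beta\). The
\(\fh\)-component of \(x_\beta(-t)\cdot e_\gamma\) is \(-th_\beta\) if
\(\gamma=-\beta\) and zero otherwise, while that of \(x_\beta(-t)\cdot H\) is
\(H\). Hence
\begin{equation}\label{eq:coadjoint}
x_\beta(t)\lambda=\lambda-t\lambda(h_\beta)\,e_{-\beta}^*
\qquad(\beta\in\Phi,\ \lambda\in\fh^*).
\end{equation}

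\subsection{The universal Verma module}\label{subsec:verma}

The quotient \(M=U/U\fn\) is a left \(U\)-module and a right \(S\)-module. It
inherits from \(U\) a filtration and the adjoint action of \(B\). The PBW
theorem gives
\[
M\simeq U(\fn^-)\otimes S,\qquad \gr M=\Sym(\fg/\fn)=\cO(E),
\]
where \(E\subset\fg^*\) is the annihilator of \(\fn\). The part of \(M_R\) of
\(T\)-weight zero is \(S_R\). The group \(B_R\) acts trivially on it, because
it is the image of \(U_R(\fb_R)\) and \(B\) acts trivially on \(\fb/\fn\).

For \(u\in U_R^{G_R}\), the element \(q(u)\) has weight zero, so
\(q(u)=\HC_R(u)\). If \(u'\) is also invariant, then
\[
q(uu')=u\cdot q(u')=q\bigl(u\,\HC_R(u')\bigr)=q(u)\,\HC_R(u').
\]
Thus \(\HC_R\) is an algebra homomorphism on \(U_R^{G_R}\). It preserves the
filtrations, and it is natural in \(R\) since \(\HC_R=\HC_\Z\otimes R\).

\subsection{An exactness lemma}

\begin{lemma}\label{lem:exact}
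Let \(K\) be a cochain complex of torsion-free abelian groups, and let
\(n\in\Z\). Suppose that \(H^i(K\otimes k)=0\) for all \(i\le n\) and all
algebraically closed fields \(k\). Then \(H^i(K\otimes R)=0\) for all
\(i\le n\) and all rings \(R\).
\end{lemma}
\begin{proof}
The universal coefficient theorem \cite[Thm.~3.6.1]{Weibel} gives exact
sequences
\[
0\to H^i(K)\otimes R\to H^i(K\otimes R)\to\Tor_1^\Z(H^{i+1}(K),R)\to0.
\]
Taking \(R=\overline\Q\) shows that \(H^i(K)\) is torsion for \(i\le n\).
Taking \(R=\overline\F_p\) for all \(p\) shows that it is torsion-free for
\(i\le n+1\). So for \(i\le n\) both outer terms vanish for every \(R\).
\end{proof}

\section{The reflection identity}\label{sec:reflection}

\subsection{The identity}

Fix \(\alpha\in\Delta\), and write \(f=e_{-\alpha}\) and \(h=h_\alpha\). Let
\(y\) be an indeterminate. Since \(\alpha\) is simple, there is a ring
homomorphism \(\chi:U(\fn^-)\to\Z[y]\) which sends \(f\) to \(y\) and the
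other negative root vectors to zero. Put
\[
\pi_\alpha=\chi\otimes\mathrm{id}:\ M=U(\fn^-)\otimes S\longrightarrow
S[y]\subset S[y^{\pm1}].
\]
We let \(s_\alpha\bullet\) act on \(S[y^{\pm1}]\) through the coefficients,
and we write \((x)_i=x(x-1)\cdots(x-i+1)\), with \((x)_0=1\).

\begin{lemma}[The reflection identity]\label{lem:reflection}
Let \(u\in U\), and write \(x_{-\alpha}(-t)\cdot u=\sum_{i\ge0}u_it^i\) in
\(U[t]\). Then
\begin{equation}\label{eq:reflection}
s_\alpha\bullet\pi_\alpha q(u)
=\sum_{i\ge0}(h+1)_i\;y^{-i}\,\pi_\alpha q(u_i)
\qquad\text{in }S[y^{\pm1}].
\end{equation}
\end{lemma}
\begin{proof}
We may check this over \(\Q\), where \(u_i=(-\ad f)^iu/i!\). It is enough to
evaluate at those \(\lambda\in\fh_\Q^*\) for which \(m=\lambda(h)+1\) is a
positive integer, since they are Zariski dense.

Let \(v\) be the generator of the Verma module \(U_\Q(\fn_\Q^-)v\) of highest
weight \(\lambda\). Define a linear map \(\omega\) from this module to
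\(\Q[y]\) by \(\omega(av)=\chi(a)\) for \(a\in U_\Q(\fn_\Q^-)\). Then
\[
\omega(fw)=y\,\omega(w),\qquad \omega(u'v)=(\pi_\alpha q(u'))(\lambda)
\]
for every vector \(w\) and every \(u'\in U\).

The vector \(f^mv\) has weight \(s_\alpha\bullet\lambda\) and is killed by
\(\fn\). Indeed, \(e_\alpha f^mv=m(\lambda(h)-m+1)f^{m-1}v=0\), and the other
simple root vectors commute with \(f\). Writing \(q(u)=\sum a_l\otimes P_l\),
we get \(uf^mv=\sum P_l(s_\alpha\bullet\lambda)\,a_lf^mv\), and so
\[
\omega(uf^mv)=y^m\,(\pi_\alpha q(u))(s_\alpha\bullet\lambda).
\]
On the other hand, right multiplication by \(f\) is left multiplication by
\(f\) minus \(\ad f\). The binomial theorem therefore gives
\(uf^m=\sum_{i=0}^m(m)_i\,f^{m-i}u_i\), and so
\[
\omega(uf^mv)=\sum_{i=0}^m(m)_i\;y^{m-i}\,(\pi_\alpha q(u_i))(\lambda).
\]
Since \((m)_i=0\) for \(i>m\), comparing the two expressions and dividing by
\(y^m\) gives \eqref{eq:reflection} at \(\lambda\).
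\end{proof}

For example, if \(u=h\), then \(u_1=-2f\) and the identity reads
\(-h-2=h+(h+1)y^{-1}(-2y)\). The factorials have been absorbed into the
\(u_i\), which are integral because the group scheme acts on \(U\).

\subsection{The equations}

Recall the map
\[
j:U\to\cO(G)\otimes M,\qquad j(u)(g)=q(g^{-1}\cdot u).
\]
For \(\Theta\in\cO(G)\otimes M\) and \(\alpha\in\Delta\), expand
\(\Theta(gx_{-\alpha}(t))=\sum_{i\ge0}\Theta_{\alpha,i}(g)\,t^i\). The sum is
finite, and \(\Theta_{\alpha,i}\) lies in \(\cO(G)\otimes F_dM\) if \(\Theta\)
does. Define
\begin{align*}
(D_B\Theta)(g,b)&=b\cdot\Theta(gb)-\Theta(g)\qquad(g\in G,\ b\in B),\\
D_\alpha\Theta&=s_\alpha\bullet\pi_\alpha\Theta
-\sum_{i\ge0}(h_\alpha+1)_i\;y^{-i}\,\pi_\alpha\Theta_{\alpha,i}.
\end{align*}
Together these form a \(\Z\)-linear map \(D\) from \(\cO(G)\otimes M\) to
\[
\cN=\bigl(\cO(G\times B)\otimes M\bigr)\oplus
\bigoplus_{\alpha\in\Delta}\cO(G)\otimes S[y^{\pm1}].
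\]
Both groups are torsion-free, since \(G\) and \(B\) are flat over \(\Z\).

\begin{lemma}\label{lem:equations}
We have \(D\circ j=0\). For every \(R\), a constant function \(P\in S_R\)
satisfies \(D_RP=0\) if and only if \(P\in S_R^{W,\bullet}\).
\end{lemma}
\begin{proof}
The \(B\)-equivariance of \(q\) gives \(D_Bj=0\). Next,
\(j(u)(gx_{-\alpha}(t))=q\bigl(x_{-\alpha}(-t)\cdot(g^{-1}\cdot u)\bigr)\). So
\(D_\alpha j(u)=0\) is the identity \eqref{eq:reflection}, extended
\(\cO(G)\)-linearly and applied to \(g^{-1}\cdot u\).

For a constant \(P\in S_R\), we have \(D_BP=0\) by \S\ref{subsec:verma}. Also
\(P_{\alpha,i}=0\) for \(i>0\), so \(D_\alpha P=s_\alpha\bullet P-P\). The
simple reflections generate \(W\).
\end{proof}

\section{Reconstruction of the enveloping algebra}\label{sec:reconstruction}

\subsection{Descent to the dual of the Lie algebra}

In this subsection we work over an algebraically closed field \(k\), omit the
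subscript \(k\), and assume that every coroot is primitive. The set \(\hreg\)
of \(\lambda\in\fh^*\) with \(\lambda(h_\beta)\ne0\) for all \(\beta\in\Phi\)
is then nonempty, open and \(W\)-stable.

The next lemma is a form of the classical geometric proof of Chevalley's
theorem; compare \cite[II.3.17]{SS} and \cite[\S5]{KNV}. For its first part,
see also \cite{KW} and \cite[\S6.6]{Jantzen}.

\begin{lemma}\label{lem:descent}\leavevmode
\begin{enumerate}
\item\label{item:onto} We have \(G\cdot E=\fg^*\).
\item\label{item:descent} Let \(\theta\) be a regular function on
\(G\times E\) such that, for all \(g\in G\),
\begin{align}
\theta(gb,\xi)&=\theta(g,b\xi)&&(b\in B,\ \xi\in E),\label{eq:B}\\
\theta(gn,\lambda)&=\theta(g,n\lambda)
&&(n\in N_G(T),\ \lambda\in\hreg).\label{eq:N}
\end{align}
Then \(\theta(g,\xi)=\psi(g\xi)\) for a polynomial \(\psi\) on \(\fg^*\).
\end{enumerate}
\end{lemma}
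\begin{proof}
For \(\lambda\in\hreg\), formula~\eqref{eq:coadjoint} shows that
\(e_\beta\cdot\lambda\) is a nonzero multiple of \(e_{-\beta}^*\). Hence the
action maps
\[
\nu:G\times\hreg\to\fg^*,\qquad B\times\hreg\to E
\]
have surjective differentials at the points \((1,\lambda)\), and so everywhere
by equivariance. They are therefore smooth, with dense open images. The set
\(G\cdot E\) contains the image of \(\nu\). It is closed, because \(E\) is
closed and \(B\)-stable and \(G/B\) is complete. This
proves~\eqref{item:onto}.

The same formula shows that the stabilizer of \(\lambda\in\hreg\) in \(\fg\)
is \(\fh\), so its stabilizer in \(G\) has identity component \(T\). Thus if
\(\nu(g,\lambda)=\nu(g',\lambda')\), then \(n=g^{-1}g'\) normalizes \(T\) and
\(n\lambda'=\lambda\). By~\eqref{eq:N}, the restriction of \(\theta\) to
\(G\times\hreg\) is constant on the fibers of \(\nu\). The fiber product of
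\(\nu\) with itself is smooth, hence reduced, so the two pullbacks of
\(\theta\) to it agree. By faithfully flat descent \cite[Tag~023Q]{Stacks},
\(\theta\) comes from a regular function on the image of \(\nu\).

Write this function as \(\psi_1/\psi_2\), with coprime polynomials
\(\psi_1,\psi_2\) on \(\fg^*\). The equality
\[
\psi_1(g\xi)=\theta(g,\xi)\,\psi_2(g\xi)
\]
holds for all \(g\in G\) and \(\xi\in\hreg\). By~\eqref{eq:B} it holds for
\(\xi\in B\cdot\hreg\), and by density for all \(\xi\in E\). In view
of~\eqref{item:onto}, \(\psi_1\) vanishes wherever \(\psi_2\) does. The
Nullstellensatz and coprimality force \(\psi_2\) to be a nonzero constant,
and we take \(\psi=\psi_1/\psi_2\).
\end{proof}

\subsection{Solving the equations}

Over an algebraically closed field \(k\), the \emph{symbol} of
\(\Theta\in\cO(G)\otimes F_dM_k\) is its class in
\(\cO(G)\otimes\gr_dM_k\). It is a regular function on \(G_k\times E_k\),
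homogeneous of degree \(d\) in the second variable. If \(u\in F_dU_k\) has PBW
symbol \(\psi\in\Sym_k^d(\fg_k)\), then the symbol of \(j_k(u)\) is
\begin{equation}\label{eq:symbol}
(g,\xi)\longmapsto\psi(g\xi).
\end{equation}

\begin{lemma}\label{lem:injective}
Suppose that \(G(k)\cdot E_k=\fg_k^*\) for every algebraically closed field
\(k\). Then \(j_R\) is injective for every \(R\).
\end{lemma}
\begin{proof}
The function~\eqref{eq:symbol} is nonzero when \(\psi\ne0\), so each \(j_k\)
is injective. Apply Lemma~\ref{lem:exact} with \(n=0\) to the complex
\(U\to\cO(G)\otimes M\), placed in degrees \(0\) and \(1\).
\end{proof}

\begin{theorem}\label{thm:reconstruction}
If all coroots are primitive, then the sequence
\[
0\longrightarrow F_dU_R\xrightarrow{\ j_R\ }\cO(G)\otimes F_dM_R
\xrightarrow{\ D_R\ }\cN_R
\]
is exact for every \(R\) and every \(d\).
\end{theorem}
\begin{proof}
For \(R=\Z\) this is a complex of torsion-free groups, by
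Lemma~\ref{lem:equations}. We place it in degrees \(0,1,2\). By
Lemma~\ref{lem:exact} with \(n=1\), we may assume that \(R=k\) is an
algebraically closed field. Injectivity follows from
Lemmas~\ref{lem:descent}\eqref{item:onto} and~\ref{lem:injective}. We prove
exactness in the middle by induction on \(d\), starting from \(F_{-1}=0\).

Let \(\Theta\in\cO(G)\otimes F_dM_k\) satisfy \(D_k\Theta=0\), and let
\(\theta\) be its symbol. The equation \(D_B\Theta=0\) gives~\eqref{eq:B}. We
claim that the equations \(D_\alpha\Theta=0\) give~\eqref{eq:N}.

Grade \(S_k[y^{\pm1}]\) by placing \(\fh_k\) and \(y\) in degree one. Then
\(\pi_\alpha\) is filtered, and \(\gr\pi_\alpha\) restricts a function on
\(E_k\) to the points \(\lambda+ye_{-\alpha}^*\). Every term of
\(D_\alpha\Theta\) has degree at most \(d\). In degree \(d\), the operator
\(s_\alpha\bullet\) becomes \(s_\alpha\), and the factor
\((h_\alpha+1)_i\,y^{-i}\) becomes \((h_\alpha/y)^i\). Summing over \(i\)
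substitutes \(t=h_\alpha/y\) in the expansion of
\(\theta(gx_{-\alpha}(t),\,\cdot\,)\). So the degree \(d\) part of
\(D_\alpha\Theta=0\) reads
\begin{equation}\label{eq:leading}
\theta\bigl(g,\ s_\alpha\lambda+ye_{-\alpha}^*\bigr)
=\theta\bigl(g\,x_{-\alpha}(\lambda(h_\alpha)/y),\ \lambda+ye_{-\alpha}^*\bigr)
\qquad(\lambda\in\fh_k^*,\ y\in k^\times).
\end{equation}
Take \(\lambda\in\hreg\) and \(y=\lambda(h_\alpha)\). By~\eqref{eq:coadjoint},
\[
s_\alpha\lambda+ye_{-\alpha}^*=x_\alpha(1)\,s_\alpha\lambda,\qquad
\lambda+ye_{-\alpha}^*=x_\alpha(-1)\,\lambda.
\]
Using~\eqref{eq:B}, we can therefore rewrite~\eqref{eq:leading} as
\[
\theta\bigl(g\,x_\alpha(1),\,s_\alpha\lambda\bigr)
=\theta\bigl(g\,x_{-\alpha}(1)\,x_\alpha(-1),\,\lambda\bigr).
\]
Replacing \(g\) by \(gx_\alpha(-1)\) gives
\(\theta(g,s_\alpha\lambda)=\theta(gn_\alpha,\lambda)\), which
is~\eqref{eq:N} for \(n=n_\alpha\). For \(n\in T\), it is a case
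of~\eqref{eq:B}. These elements generate \(N_G(T)\), so the claim follows.

Lemma~\ref{lem:descent} now gives \(\theta(g,\xi)=\psi(g\xi)\), and \(\psi\)
is homogeneous of degree \(d\) because \(G(k)\cdot E_k=\fg_k^*\). Choose
\(u\in F_dU_k\) with PBW symbol \(\psi\). By~\eqref{eq:symbol}, the difference
\(\Theta-j_k(u)\) lies in \(\cO(G)\otimes F_{d-1}M_k\). It is killed by
\(D_k\), so it belongs to \(j_k(F_{d-1}U_k)\) by induction.
\end{proof}

\begin{corollary}\label{cor:primitive}
If all coroots are primitive, then every \(P\in F_dS_R\cap S_R^{W,\bullet}\)
equals \(\HC_R(u)\) for some \(u\in F_dU_R\cap U_R^{G_R}\).
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:equations} and Theorem~\ref{thm:reconstruction}, the
constant function \(P\) is \(j_R(u)\) for some \(u\in F_dU_R\). For an
\(R\)-algebra \(A\) and \(g_0\in G(A)\), we have
\(j_A(g_0\cdot u)(g)=j_A(u)(g_0^{-1}g)=P\). Since \(j_A\) is injective,
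\(g_0\cdot u=u\). Thus \(u\) is invariant, and
\(\HC_R(u)=q(u)=j_R(u)(1)=P\).
\end{proof}

\section{Central extension and proof of the main theorem}
\label{sec:completion}

Now let \(G\) be arbitrary. The extension below and the homogenization used
with it are Shi's \cite[\S5.1]{Shi}. The same group appears, over a field, as
the extension with a twisting element of Buzzard and Gee \cite[\S5.3]{BG}.

\subsection{Making the coroots primitive}

Put \(\wt\fh=\fh\oplus\Z z\). Extend each root to \(\wt\fh\) by
\(\beta(z)=0\), and set
\[
\wt h_\beta=h_\beta+\rho(h_\beta)z\in\wt\fh.
\]
The automorphism \(H+az\mapsto H+(a+\rho(H))z\) of \(\wt\fh_\Q\) preserves
each root and sends \(h_\beta\) to \(\wt h_\beta\). So these data satisfy the
axioms of a reduced root datum, as those of \(G\times\Gm\) do, and the Weyl
group is again \(W\). The simple coroots \(\wt h_\alpha=h_\alpha+z\) are
primitive, and hence so are their \(W\)-conjugates, which are all the coroots.

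Every reduced root datum belongs to a split reductive group over \(\Z\),
unique up to isomorphism \cite[Thms.~6.1.16 and~6.1.17]{Conrad}. Let
\(\wt G\) be the group for our datum. The cocharacter \(z\) embeds \(\Gm\) in
its center, and the quotient is split reductive
\cite[Cor.~3.3.5]{Conrad} with the root datum of \(G\). We obtain a faithfully
flat homomorphism \(\varpi:\wt G\to G\). Its differential maps \(\wt\fn\) and
\(\wt\fn^-\) isomorphically onto \(\fn\) and \(\fn^-\), is the identity on
\(\fh\), and kills \(z\). The induced map \(\varpi_*:\wt U_R\to U_R\) is
therefore filtered, and
\begin{equation}\label{eq:compatible}
\HC_R(\varpi_*\wt u)=\wt{\HC}_R(\wt u)\big|_{z=0}\qquad(\wt u\in\wt U_R).
\end{equation}
Moreover, \(\varpi_*\) takes \(\wt G_R\)-invariants to \(G_R\)-invariants. This
holds because it is equivariant, \(\cO(G_R)\to\cO(\wt G_R)\) is injective, and
\(U_R\) is free over \(R\).

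\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in \S\ref{subsec:verma} that \(\HC_R\) is a natural filtered algebra
homomorphism on \(U_R^{G_R}\). For invariant \(u\), the function \(j_R(u)\) is
the constant \(\HC_R(u)\). Hence \(\HC_R(u)\in S_R^{W,\bullet}\) by
Lemma~\ref{lem:equations}.

\smallskip\noindent\emph{Injectivity.}
Let \(k\) be algebraically closed and \(\xi\in\fg_k^*\). By
Lemma~\ref{lem:descent}\eqref{item:onto} for \(\wt G\), some
\(\wt g\in\wt G(k)\) moves \(\xi\circ d\varpi\) to a form vanishing on
\(\wt\fn_k\). Then \(\varpi(\wt g)\xi\) vanishes on \(\fn_k\). So
\(G(k)\cdot E_k=\fg_k^*\), and \(j_R\) is injective by
Lemma~\ref{lem:injective}. Therefore \(\HC_R\) is injective on \(U_R^{G_R}\).

\smallskip\noindent\emph{Surjectivity in each degree.}
Put \(\tau=z+1\), so that \(\wt S_R=S_R[\tau]\). Formula~\eqref{eq:dot} for
\(\wt G\) becomes
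\[
s_\alpha\bullet H=H-\alpha(H)(h_\alpha+\tau),\qquad
s_\alpha\bullet\tau=\tau\qquad(H\in\fh,\ \alpha\in\Delta).
\]
So the dot action preserves the grading of \(S_R[\tau]\) in which \(\fh\) and
\(\tau\) have degree one. Setting \(\tau=1\), that is \(z=0\), is a
\(W\)-equivariant bijection from the part of degree \(d\) onto \(F_dS_R\).
Thus every \(P\in F_dS_R\cap S_R^{W,\bullet}\) is the value at \(z=0\) of a
dot-invariant \(\wt P\in F_d\wt S_R\). Corollary~\ref{cor:primitive} provides
an invariant \(\wt u\in F_d\wt U_R\) with \(\wt{\HC}_R(\wt u)=\wt P\). Then
\(\varpi_*\wt u\) lies in \(F_dU_R\cap U_R^{G_R}\), and
\(\HC_R(\varpi_*\wt u)=P\) by~\eqref{eq:compatible}.
\end{proof}

\end{document}
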